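\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\U{{\mathcal U_q(\mathfrak{sl}_2)}}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\ZZ{\mathcal Z}
\def\o{\otimes}
\def\m{{\mathfrak m}}
\def\bE{{\mathbf E}}
\def\bF{{\mathbf F}}
\def\bh{{\mathbf h}}
\def\F{{\mathcal F}}
\def\I{{\mathcal I}}
\def\W{{\mathcal W}}
\def\Sh{{\mathcal S}}
\def\dH{{\mathbb H}}
\def\qqH{{\mathcal H}}
\def\vL{{\vec\Lambda}}
\def\Res{\operatorname{Res}}
\def\Tr{\operatorname{Tr}}
\def\ex{\medskip\noindent{\bf Example. }}

\begin{document}

\title[Trace functions and the shuffle product]
{Shuffle products, holomorphic trace functions\\
and hypergeometric solutions to qKZB equations}
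\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Styrkas and Varchenko proved that the hypergeometric solutions of the qKZB
equations without spectral parameters are equivalent to traces of holomorphic
intertwining operators for $\U$. Their proof identifies both families with the
solutions of the resonance relations. We give a short direct proof. In the
shuffle algebra of symmetric polynomials, the dynamical weight function is the
singular vector of the intertwining operator. The trace and the integral then
obey the same first order recursion. The description of the hypergeometric
solutions by resonance relations is obtained as a consequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent 1.1.\
The quantum Knizhnik--Zamolodchikov--Bernard (qKZB) equations without spectral
parameters are difference equations in a complex variable $\lambda$. The unknown
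function takes values in the zero weight subspace of a tensor product of Verma
modules over $\U$, whose highest weights satisfy
$\Lambda_1+\dots+\Lambda_n=2\m$ for an integer $\m\ge0$.

Their solutions come from two sources. A limit of the contour integrals of
\cite{FTV2} gives the hypergeometric qKZB matrix $\dH(\lambda,x;\vL)$, which has
a companion $\qqH(x;\vL)$ solving the qKZ equations. The traces of intertwining
operators of \cite{EV}, in the holomorphic normalization of \cite{STV,SV}, give
the universal trace matrix $\F(\lambda,x;\vL)$. The main theorem of Styrkas and
Varchenko is the equivalence of these constructions.

\begin{thm*}[{\cite[Theorem 4.5]{SV}}]
For all $n$ and $\m$, one has the identity of meromorphic functions
\[
  \dH(\lambda,x;\vL)=\F(\lambda,x;\vL)\,\qqH(x;\vL).
\]
\end{thm*}

Our proof is completed in Section \ref{sec:equivalence}, see Theorem
\ref{thm:main}.

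\medskip\noindent 1.2.\
The case $n=1$ goes back to an explicit computation in \cite{EV}, and an affine
analogue for the three-dimensional representation is proved in \cite{S}. For
general $n$, the only earlier proof known to us is that of \cite{SV}, and it is
indirect. A determinant argument shows that a solution of the resonance
relations is determined by its leading term. These relations are verified for
$\F$ with the help of the $q$-Saalsch\"utz summation. For $\dH$ they are taken
from the study of elliptic integrals and theta function identities by Felder and
Varchenko \cite{FV}. Finally, the leading terms are compared.

\medskip\noindent 1.3.\
Our proof uses no resonance relations, determinants, summation formulas or
elliptic functions. The intertwining operator is determined by a singular vector
in $M_{\lambda-1}\o V$, where $V$ is a tensor product of dual Verma modules.
Call a linear map $\ell$ on the weight subspace of this vector \emph{cyclic} if
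\[
  \ell\bigl((\bF\o1)y\bigr)=q^{-2x}\,\ell\bigl(\Delta(\bF)y\bigr).
\]
The argument has three steps.
\begin{enumerate}
\item A cyclic map is determined by its restriction to
$v_{\lambda-1}\o V[0]$, and the trace is cyclic.
\item There is a linear map from $M_{\lambda-1}\o V$ to symmetric polynomials
which turns $\bF\o1$ and $\Delta(\bF)$ into left and right shuffle
multiplication. It sends the singular vectors to the weight functions in $\dH$,
and the basis of $v_{\lambda-1}\o V[0]$ to the weight functions in $\qqH$.
\item The hypergeometric integral is cyclic, by Cauchy's formula in one
variable.
\end{enumerate}

\medskip\noindent 1.4.\
The resonance relations for $\dH$, which were an input in \cite{SV}, now become
a corollary. We thus recover the other description of the hypergeometric
solutions given there.

\begin{thm*}[\cite{SV}]
For generic $x$ and $\vL$, the columns of $\dH$ and the columns of $\F$ span the
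same space. It consists of all trigonometric quasi-polynomials which satisfy the
resonance relations.
\end{thm*}

The precise statement is Theorem \ref{thm:harmonic} in Section
\ref{sec:resonance}. The applications made in \cite{SV} to difference equations
and conformal blocks are not treated here.

\medskip\noindent 1.5.\
Several of our tools are known. The shuffle product is due to Feigin and
Odesskii \cite{FO}. Weight functions are built as products of this kind, and
used to realize tensor products of dual Verma modules, in \cite{TV,FTV1,FV}.
Step (3) is an analogue of the vanishing of hypergeometric integrals on exact
forms \cite{TV}. Quotients of shuffle bimodules by twisted commutators appear in
the Bethe ansatz of Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}. Moving a
generator around a trace is a standard device, cf.\ \cite{EV}. What we add is
the identification in step (2), and the observation that it reduces the theorem
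to one recursion. The paper is self-contained: from \cite{SV} we take the
definitions, and the few arguments adapted from it are marked and given in full.

\section{Holomorphic trace functions}\label{sec:trace}

\subsection{Basic notation}
Let $q^x=e^{\pi i\eta x}$ with $\operatorname{Im}\eta>0$, so that $|q|<1$. Put
\[
  [x]=\frac{q^x-q^{-x}}{q-q^{-1}},\qquad
  [x]_k=[x][x+1]\cdots[x+k-1],\qquad [k]!=[1]_k .
\]
Fix integers $n,\m\ge1$; the case $\m=0$ is trivial. Let $\ZZ^n[\m]$ be the set
of $\vec m\in\Z_{\ge0}^n$ with sum $\m$, and $\C^n[2\m]$ the set of
$\vL\in\C^n$ with sum $2\m$.

The algebra $\U$ has generators $\bE,\bF,q^{x\bh}$ and comultiplication
\[
  \Delta(\bE)=\bE\o1+q^{\bh}\o\bE,\qquad
  \Delta(\bF)=\bF\o q^{-\bh}+1\o\bF,\qquad
  \Delta(q^{x\bh})=q^{x\bh}\o q^{x\bh}.
\]
The Verma module $M_{\mu-1}$ has the basis $\bF^av$, $a\ge0$, where
$v=v_{\mu-1}$ has weight $\mu-1$. The dual Verma module $M^\star_\Lambda$ has a
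basis $u_k$, $k\ge0$, where $u_k$ has weight $\Lambda-2k$. One has
\[
  \bE\,\bF^av=[a][\mu-a]\,\bF^{a-1}v,\qquad
  \bE u_k=[k]\,u_{k-1},\qquad \bF u_k=[\Lambda-k]\,u_{k+1}.
\]
We write $V=M^\star_{\Lambda_1}\o\dots\o M^\star_{\Lambda_n}$ and
$u_{\vec k}=u_{k_1}\o\dots\o u_{k_n}$, and we denote the weight subspaces of $V$
by $V[\nu]$.

\subsection{The universal trace matrix}
For $m\ge0$ and $\mu=\lambda-\Lambda+2m$, the holomorphic intertwining operator
$\Phi^\Lambda_m(\lambda):M_{\lambda-1}\to M_{\mu-1}\o M^\star_\Lambda$ is given
by
\begin{equation}\label{eq:Phi}
  \Phi^\Lambda_m(\lambda)\,v=\sum_{i=0}^m
  q^{i(\mu-i)}\,\frac{[-\mu+i+1]_{m-i}}{[i]!}\;\bF^iv\o\bE^iu_m .
\end{equation}
Applying $\Delta(\bE)$ to the right side, one sees that the terms cancel in
pairs, so this vector is singular. Its last term is
$q^{m(\mu-m)}\,\bF^mv\o u_0$.

Let $\vL\in\C^n[2\m]$ and $\vec m\in\ZZ^n[\m]$. Set
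\begin{equation}\label{eq:lambda}
  h_j=\Lambda_j-2m_j,\qquad
  \lambda_j=\lambda-\sum_{l>j}h_l=\lambda+\sum_{l\le j}h_l .
\end{equation}
Applying $\Phi^{\Lambda_j}_{m_j}(\lambda_j)$ to the Verma factor for
$j=n,n-1,\dots,1$ in turn, we get an operator
$\Phi_{\vec m}(\lambda):M_{\lambda-1}\to M_{\lambda-1}\o V$. The
\textbf{\emph{universal trace matrix}} $\F=(\F_{\vec m}^{\vec k})$, with rows
indexed by $\vec m$, is defined by
\[
  \sum_{\vec k\in\ZZ^n[\m]}\F_{\vec m}^{\vec k}(\lambda,x;\vL)\,u_{\vec k}
  =C\,(q^x-q^{-x})\,\Tr\big|_{M_{\lambda-1}}
  \bigl(\Phi_{\vec m}(\lambda)\,q^{x\bh}\bigr),
\]
where $C=q^{-\m(\m+1)/2}(q-q^{-1})^\m$. The trace is a series in $z=q^{-2x}$.
Proposition \ref{prop:trace} below gives its convergence and its meromorphic
continuation.

\subsection{The reduction lemma}
Let $N$ and $N'$ be the subspaces of $M_{\lambda-1}\o V$ of weights $\lambda-1$
and $\lambda+1$. The operators $L=\bF\o1$ and $D=\Delta(\bF)$ on
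$M_{\lambda-1}\o V$ commute, and both map $N'$ to $N$. A linear map $\ell$ on
$N$ is called \emph{cyclic} if $\ell(Ly)=z\,\ell(Dy)$ for all $y\in N'$. Define
$T:N\to V[0]$ by
\begin{equation}\label{eq:T}
  T(\bF^av\o u)=\frac{z^a\,\bF^au}{(1-zq^{-2})\cdots(1-zq^{-2a})},
  \qquad u\in V[2a],\quad 0\le a\le\m .
\end{equation}

\begin{lem}\label{lem:reduction}
Let $[x+k]\ne0$ for $k=1,\dots,\m$. Then every cyclic map satisfies
$\ell(y)=\ell(v\o Ty)$ for all $y\in N$. The same holds if $z$ is a formal
variable and $\ell$ takes values in power series in $z$.
\end{lem}

\begin{proof}
For $u\in V[2a]$ with $a\ge1$, the cyclicity relation for $\bF^{a-1}v\o u$ reads
\[
  (1-zq^{-2a})\,\ell(\bF^av\o u)=z\,\ell(\bF^{a-1}v\o\bF u).
\]
Now use induction on $a$.
\end{proof}

\begin{prop}\label{prop:trace}
The trace converges for $|z|<|q|^{2\m}$, and
\begin{equation}\label{eq:trace}
  \sum_{\vec k}\F_{\vec m}^{\vec k}(\lambda,x;\vL)\,u_{\vec k}
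  =C\,q^{\lambda x}\;T\bigl(\Phi_{\vec m}(\lambda)v\bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $\pi_b:M_{\lambda-1}\o V\to V$ extract the coefficient of $\bF^bv$. For
$y\in N$ put
\[
  \ell(y)=(1-z)\sum_{b\ge0}z^b\,\pi_b(D^by).
\]
Since $\Phi_{\vec m}(\lambda)\bF^bv=D^b\,\Phi_{\vec m}(\lambda)v$, the left side
of \eqref{eq:trace} is $Cq^{\lambda x}\ell(\Phi_{\vec m}(\lambda)v)$. The map
$\ell$ is cyclic, because $LD=DL$, $\pi_0L=0$ and $\pi_{b+1}L=\pi_b$. For
$u\in V[0]$ we have $\pi_bD^b(v\o u)=q^{-b\bh}u=u$, so $\ell(v\o u)=u$. By Lemma
\ref{lem:reduction}, $\ell(y)$ is the Taylor series of the rational function
$Ty$, which has no poles in $|z|<|q|^{2\m}$.
\end{proof}

\section{The hypergeometric construction}\label{sec:hyper}

\subsection{The shuffle product}
Let $\Sh_a$ be the space of symmetric polynomials in $t_1,\dots,t_a$, and let
$\Sh=\bigoplus_{a\ge0}\Sh_a$. For $f\in\Sh_a$ and $g\in\Sh_b$ put
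\[
  f*g=\sum_{I,J}f(t_I)\,g(t_J)\prod_{i\in I,\,j\in J}\zeta(t_i,t_j),
  \qquad \zeta(s,t)=\frac{qs-q^{-1}t}{s-t},
\]
where the sum is over decompositions $\{1,\dots,a+b\}=I\sqcup J$ with $|I|=a$.
The result is symmetric and has at most simple poles on the diagonals, so it is
a polynomial. The product is visibly associative.

The polynomials of degree at most $d$ in each variable form a subalgebra
$\Sh^d$. On $\Sh^d$, let $\partial_0$ be evaluation of the last variable at $0$,
and let $\partial_\infty$ extract the coefficient of its $d$-th power. Since
$\zeta(\infty,t)=\zeta(s,0)=q$ and $\zeta(0,t)=\zeta(s,\infty)=q^{-1}$, we have
\begin{equation}\label{eq:leibniz}
\begin{split}
  \partial_0(f*g)&=q^{-b}\,\partial_0f*g+q^{a}\,f*\partial_0g,\\
  \partial_\infty(f*g)&=q^{b}\,\partial_\infty f*g+q^{-a}\,f*\partial_\infty g .
\end{split}
\end{equation}
For $f\in\Sh_1$, either operator $\partial$ therefore satisfies
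$\partial f^{*a}=[a]\,(\partial f)\,f^{*(a-1)}$. Let $\mathbf 1\in\Sh_1$ be the
constant polynomial $1$. Its powers lie in $\Sh^0$, so they are constants, and
the last formula gives $\mathbf 1^{*a}=[a]!$. In other words,
\begin{equation}\label{eq:sym}
  \sum_{w\in S_a}\prod_{i<j}\zeta(t_{w(i)},t_{w(j)})=[a]!\,,
  \qquad\quad f^{*a}=[a]!\,f(t_1)\cdots f(t_a).
\end{equation}

\subsection{The weight functions}
In the notation \eqref{eq:lambda}, consider the polynomials in one variable
\begin{gather*}
  r_j=\prod_{l<j}(q^{\Lambda_l}t-1)\prod_{l>j}(t-q^{\Lambda_l}),\qquad
  \bar r_j=\prod_{l<j}(t-q^{\Lambda_l})\prod_{l>j}(q^{\Lambda_l}t-1),\\
  e_j=t\,r_j,\qquad
  w_j=q^{m_j}\bigl(q^{-\lambda_{j-1}}t-q^{\lambda_j}\bigr)\,r_j,\\
  \bar w_j=q^{m_j}\bigl(q^{-x+h_1+\dots+h_j}\,t-q^{x+h_j+\dots+h_n}\bigr)\,\bar r_j,\\
  p_j=\prod_{l\le j}(q^{\Lambda_l}t-1)\prod_{l>j}(t-q^{\Lambda_l})
  \qquad(0\le j\le n).
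\end{gather*}
The \textbf{\emph{weight functions}} are the elements of $\Sh^n_\m$ defined by
\begin{align*}
  [\m]!\;\omega_{\vec m}&=q^{\sum_{l\le j}m_lm_j}\;e_1^{*m_1}*\dots*e_n^{*m_n},\\
  [\m]!\;\W_{\vec m}&=w_1^{*m_1}*\dots*w_n^{*m_n},\\
  [\m]!\;\W^{\vec m}&=\bar w_n^{*m_n}*\dots*\bar w_1^{*m_1}.
\end{align*}

\begin{rem}
Expanding the products by \eqref{eq:sym} gives the sums over partitions in
\cite[Section 4.2]{SV}. The displayed definition of $\omega_{\vec m}$ there has
the two ranges of $l$ interchanged. We follow the version used in the example
after it and in the proof of \cite[Theorem 4.5]{SV}.
\end{rem}

The proof of the main theorem uses only one property of $\W^{\vec m}$.

\begin{lem}\label{lem:boundary}
The polynomial $g=\W^{\vec m}\in\Sh^n_\m$ satisfies
\begin{equation}\label{eq:boundary}
  \partial_0g=(-1)^nq^{2x}\,\partial_\infty g .
\end{equation}
\end{lem}

\begin{proof}
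Put $c_j=\sum_{l>j}m_l-\sum_{l<j}m_l$. The definition of $\bar w_j$ gives
$\partial_0\bar w_j=(-1)^nq^{2x-2c_j}\partial_\infty\bar w_j$. By
\eqref{eq:leibniz}, the term in which $\partial$ acts on $\bar w_j^{*m_j}$
carries the factor $q^{c_j}$ for $\partial_0$ and $q^{-c_j}$ for
$\partial_\infty$. So \eqref{eq:boundary} holds term by term.
\end{proof}

\subsection{The hypergeometric pairing}
In the rest of this section $\vL\in\C^n$ need not have sum $2\m$. We call $\vL$
\emph{generic} if
\[
  q^{\Lambda_j-\Lambda_l}\notin q^{2\Z}\ \text{ for }j\ne l,\qquad
  q^{\Lambda_j+\Lambda_l}\notin\{1,q^2,\dots,q^{2\m-2}\}\ \text{ for all }j,l .
\]
Generic points are dense in $\C^n[2\m]$. Put
\[
  \Omega=\prod_{i=1}^\m\frac1{p_0(t_i)\,p_n(t_i)}\ \prod_{i<j}K(t_i,t_j),
  \qquad K(s,t)=\frac1{\zeta(s,t)\,\zeta(t,s)} .
\]
For $\vec\sigma=(\sigma_0,\dots,\sigma_n)\in\ZZ^{n+1}[\m]$, let
$\vec t_{\vec\sigma}\in\C^\m$ consist of $\sigma_0$ zeros followed by the strings
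$(q^{-\Lambda_l+2\sigma_l-2},\dots,q^{-\Lambda_l+2},q^{-\Lambda_l})$ for
$l=1,\dots,n$. The \textbf{\emph{hypergeometric pairing}} of $f,g\in\Sh_\m$ is
\begin{equation}\label{eq:pairing}
  \I(f,g)=\sum_{\vec\sigma}\frac{q^{\sigma_0(\sigma_0-1)/2}}{[\sigma_0]!}\,
  f(\vec t_{\vec\sigma})\,g(\vec t_{\vec\sigma})\,
  \Res_{\vec t=\vec t_{\vec\sigma}}\frac{\Omega}{t_1\cdots t_\m},
\end{equation}
where the residues are taken successively in $t_\m,\dots,t_1$. For generic $\vL$
each of them is taken at a simple pole. Hence the iterated residues are nonzero,
and they are rational in the $q^{\Lambda_l}$ and regular at generic points. The
\textbf{\emph{hypergeometric qKZB and qKZ matrices}} have the entries
\[
  \dH_{\vec m}^{\vec m'}(\lambda,x;\vL)
  =q^{\lambda x}\,\I(\W_{\vec m},\W^{\vec m'}),\qquad
  \qqH_{\vec m}^{\vec m'}(x;\vL)=\I(\omega_{\vec m},\W^{\vec m'}).
\]

The sum \eqref{eq:pairing} is the usual residue form of a contour integral, cf.\
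\cite{TV} and \cite[Lemma 4.1]{SV}. We include a proof of this fact. The symbol
$\oint$ denotes the integral over the torus $|t_i|=1$ against
$\prod_i dt_i/(2\pi\sqrt{-1}\,t_i)$.

\begin{lem}\label{lem:integral}
Suppose that $|q^{\Lambda_l}|>1$ for all $l$, and
$|q^{\Lambda_j-\Lambda_l}|\notin|q|^{2\Z}$ for $j\ne l$. Then
$\I(f,g)=\frac1{\m!}\oint fg\,\Omega$.
\end{lem}

\begin{proof}
The function $K$ is homogeneous of degree $0$. It has a double zero at $s=t$ and
simple poles at $s=q^{\pm2}t$, and $K(s,0)=1$. Shrink the common radius of the
circles. The integral does not change until the radius meets a pole $a$ of
$\varphi=1/(p_0p_n)$. Move the circles across $a$ one at a time, keeping their
radii so close that no pole of $K$ is met.

Each variable contributes a residue at $a$. In this residue the function
$\varphi(t)$ of each remaining variable is replaced by $\varphi(t)K(t,a)$, which
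is regular at $a$. So the remaining circles cross $a$ freely, and the $\m$
contributions are equal. Their sum is an integral of the same shape in $\m-1$
variables, with the factor $1/(\m-1)!$. Inside the contour, the pole $a$ has been
replaced by the simple pole $q^2a$.

Continue in the same way with every term. We obtain exactly one term for each
$\vec\sigma$, in which the residues along the strings have been taken and
$\sigma_0$ variables remain on a small torus. Residues along different strings
commute, since $K$ is regular at pairs of points from different strings. Letting
the radius tend to $0$, we get \eqref{eq:pairing} with the coefficients
$\gamma_{\sigma_0}$, where $\gamma_s=\frac1{s!}\oint\prod_{i<j\le s}K(t_i,t_j)$.
By \eqref{eq:sym},
\[
  \gamma_s=\frac1{[s]!}\oint\prod_{i<j\le s}\zeta(t_i,t_j)^{-1}
  =\frac{q^{s(s-1)/2}}{[s]!}.
\]
In the last step we integrate in $t_1,t_2,\dots$ in turn. Each time the
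integrand is holomorphic in the unit disc, and $\zeta(0,t)^{-1}=q$.
\end{proof}

\subsection{The cyclicity lemma}

\begin{lem}\label{lem:cyclic}
Let $\vL$ be generic, and let $g\in\Sh^n_\m$ satisfy \eqref{eq:boundary}. Then
\[
  \I(p_0*f,g)=q^{-2x}\,\I(f*p_n,g)\qquad\text{for all }f\in\Sh_{\m-1}.
\]
\end{lem}

\begin{proof}
For fixed $f$ and $g$ both sides are rational in the $q^{\Lambda_l}$, so we may
work in the domain of Lemma \ref{lem:integral}. By symmetry, the $\m$ terms of
$p_0*f$ have equal integrals, and so do those of $f*p_n$. Take the terms in which
the argument of $p_0$, respectively $p_n$, is $t=t_\m$. Up to a common factor
independent of $t$, the two integrands are
\[
  \frac{g}{p_n(t)\prod_{i<\m}\zeta(t_i,t)}\qquad\text{and}\qquad
  \frac{g}{p_0(t)\prod_{i<\m}\zeta(t,t_i)} .
\]
The first has poles only at $t=q^{-\Lambda_l}$ and $t=q^2t_i$, inside the unit
circle. Its mean over the circle is therefore its value at $\infty$, namely
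$q^{\m-1-\sum\Lambda_l}\,\partial_\infty g$. The second has poles only at
$t=q^{\Lambda_l}$ and $t=q^{-2}t_i$, outside the circle. Its mean is its value at
$0$, namely $(-1)^nq^{\m-1-\sum\Lambda_l}\,\partial_0g$. By \eqref{eq:boundary},
the second mean is $q^{2x}$ times the first.
\end{proof}

\section{Equivalence of the two constructions}\label{sec:equivalence}

\subsection{The one-point lemma}
Put $U_{j,k}=q^{k(k-1)/2}(q-q^{-1})^k\,e_j^{*k}$. For any $\mu$ and $\vL$, define
a linear map
\[
  \Theta:M_{\mu-1}\o V\to\Sh,\qquad
  \bF^av\o u_{\vec k}\ \longmapsto\ p_0^{*a}*U_{1,k_1}*\dots*U_{n,k_n}.
\]
Consider first $n=1$, with arbitrary $\Lambda\in\C$. Then $p_0=t-q^\Lambda$,
$p_1=q^\Lambda t-1$ and $e_1=t$, and we write $U_k=U_{1,k}$.

\begin{lem}\label{lem:one}
Let $n=1$ and $\mu=\lambda-\Lambda+2m$. Then
\begin{gather}
  U_k*p_1=q^{-(\Lambda-2k)}\,p_0*U_k+[\Lambda-k]\,U_{k+1},\label{eq:one F}\\
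  \Theta\bigl(\Phi^\Lambda_m(\lambda)\,\bF^bv\bigr)
  =\bigl(q^{m-\mu}t-q^{m+\lambda}\bigr)^{*m}*p_1^{*b}.\label{eq:one Phi}
\end{gather}
\end{lem}

\begin{proof}
We have $t*\mathbf 1=q(t_1+t_2)=q^2\,\mathbf 1*t$ and
$\mathbf 1=q^{-\Lambda}(t-p_0)$. Hence
\[
  t^{*k}*p_1=q^\Lambda t^{*(k+1)}-q^{2k}\,\mathbf 1*t^{*k}
  =q^{2k-\Lambda}\,p_0*t^{*k}+(q^\Lambda-q^{2k-\Lambda})\,t^{*(k+1)},
\]
which is \eqref{eq:one F}. This formula says that
$\Theta(\Delta(\bF)y)=\Theta(y)*p_1$. So it suffices to prove \eqref{eq:one Phi}
for $b=0$, and we may assume $m\ge1$.

Let $y=\bF^iv_{\mu-1}\o u_k$ with $i+k=m$. Applying \eqref{eq:leibniz} in
$\Sh^1$, we find
\begin{align*}
  \partial_0\,\Theta y&=-q^{\Lambda-k}[i]\;p_0^{*(i-1)}*U_k,\\
  \partial_\infty\Theta y&=q^{k}[i]\;p_0^{*(i-1)}*U_k
  +q^{k-i-1}(q-q^{-1})[k]\;p_0^{*i}*U_{k-1}.
\end{align*}
On the other hand,
\[
  \Delta(\bE)y=[i][\mu-i]\,\bF^{i-1}v\o u_k+q^{\mu-1-2i}[k]\,\bF^iv\o u_{k-1}.
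\]
Since $\Lambda-\lambda=2m-\mu$, comparison gives
\[
  (q^\mu\partial_\infty+q^{-\lambda}\partial_0)\,\Theta y
  =q^m(q-q^{-1})\,\Theta\bigl(\Delta(\bE)y\bigr).
\]
The operator on the left is $q^{-\lambda}$ times evaluation at
$t_m=q^{\lambda+\mu}$. The vector $\Phi^\Lambda_m(\lambda)v$ is singular, so its
image under $\Theta$ vanishes at $t_m=q^{\lambda+\mu}$. This image is symmetric
and has degree at most $1$ in each variable. It is therefore a multiple of
$\prod_i(t_i-q^{\lambda+\mu})$, as is the right side of \eqref{eq:one Phi}.

It remains to compare the values at $\vec t=0$. Only the last term of
\eqref{eq:Phi} contributes, and it gives
$q^{m(\mu-m)}[m]!\,(-q^\Lambda)^m=[m]!\,(-q^{m+\lambda})^m$, as required.
\end{proof}

\subsection{Weight functions as singular vectors}

\begin{prop}\label{prop:Theta}
Let $\vL\in\C^n[2\m]$. For $y\in M_{\lambda-1}\o V$ and
$\vec m,\vec k\in\ZZ^n[\m]$ we have
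\begin{gather}
  \Theta(Ly)=p_0*\Theta(y),\qquad\Theta(Dy)=\Theta(y)*p_n,\label{eq:LD}\\
  \Theta(v\o u_{\vec k})=C\,[\m]!\;\omega_{\vec k},\qquad
  \Theta\bigl(\Phi_{\vec m}(\lambda)v\bigr)=[\m]!\;\W_{\vec m}.\label{eq:weights}
\end{gather}
\end{prop}

\begin{proof}
The first formula in each line follows from the definitions, since
$\sum_{l\le j}k_lk_j=\m(\m+1)/2+\sum_jk_j(k_j-1)/2$.

Multiplication by $\prod_ir_j(t_i)$ is an endomorphism of the algebra $\Sh$. It
sends $t-q^{\Lambda_j}$, $q^{\Lambda_j}t-1$ and $t$ to $p_{j-1}$, $p_j$ and $e_j$.
Applied to \eqref{eq:one F}, it gives
\[
  U_{j,k}*p_j=q^{-(\Lambda_j-2k)}\,p_{j-1}*U_{j,k}+[\Lambda_j-k]\,U_{j,k+1}.
\]
Use this for $j=n,\dots,1$ to move the last factor of $\Theta(y)*p_n$ to the
left. The result is the iterated coproduct
$\sum1\o\dots\o1\o\bF\o q^{-\bh}\o\dots\o q^{-\bh}$, which proves \eqref{eq:LD}.

Applied to \eqref{eq:one Phi}, the same endomorphism shows that
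\[
  \Phi^{\Lambda_j}_{m_j}(\lambda_j)\,\bF^bv=\sum_{a,k}c_{a,k}\,\bF^av\o u_k
  \quad\Longrightarrow\quad
  w_j^{*m_j}*p_j^{*b}=\sum_{a,k}c_{a,k}\;p_{j-1}^{*a}*U_{j,k}.
\]
Use this for $j=n,\dots,1$, starting with $b=0$. It turns
$w_1^{*m_1}*\dots*w_n^{*m_n}$ into $\Theta(\Phi_{\vec m}(\lambda)v)$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $\vL\in\C^n[2\m]$ be generic, and let $[x+k]\ne0$ for $k=1,\dots,\m$. Then
for all $\lambda\in\C$
\[
  \dH(\lambda,x;\vL)=\F(\lambda,x;\vL)\,\qqH(x;\vL).
\]
Consequently, the two sides agree as meromorphic functions on
$\C^2\times\C^n[2\m]$.
\end{thm}

\begin{proof}
Put $g=\W^{\vec m'}$ and $\ell(y)=\I(\Theta y,g)/[\m]!$ for $y\in N$. By
\eqref{eq:LD} and Lemmas \ref{lem:boundary} and \ref{lem:cyclic}, the map $\ell$
is cyclic. Using \eqref{eq:weights}, Lemma \ref{lem:reduction} and
\eqref{eq:trace}, we obtain
\begin{align*}
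  \dH_{\vec m}^{\vec m'}
  &=q^{\lambda x}\,\ell\bigl(\Phi_{\vec m}(\lambda)v\bigr)
  =q^{\lambda x}\,\ell\bigl(v\o T\Phi_{\vec m}(\lambda)v\bigr)\\
  &=C^{-1}\sum_{\vec k}\F_{\vec m}^{\vec k}\;\ell(v\o u_{\vec k})
  =\sum_{\vec k}\F_{\vec m}^{\vec k}\;\qqH_{\vec k}^{\vec m'}.\qedhere
\end{align*}
\end{proof}

\ex Let $n=\m=1$ and $\Lambda_1=2$. The residues at $0$ and $q^{-2}$ give
\[
  \qqH=\frac{q^x-q^{-x-2}}{q^2-q^{-2}},\qquad
  \dH=q^{\lambda x}\bigl(q^{\lambda+x}+(q^{-\lambda}-q^{\lambda+2})\,\qqH\bigr).
\]
We have $\Phi_1^2(\lambda)v=[1-\lambda]\,v\o u_1+q^{\lambda-1}\bF v\o u_0$, so
\eqref{eq:trace} gives
\[
  \F=q^{\lambda x}\Bigl(q^{-\lambda}-q^{\lambda+2}
  +q^\lambda\,\frac{q^2-q^{-2}}{1-q^{-2x-2}}\Bigr)=\dH\,\qqH^{-1}.
\]

\section{Resonance relations and the harmonic space}\label{sec:resonance}

This section contains consequences of Theorem \ref{thm:main} and plays no part in
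its proof. We keep $\vL\in\C^n[2\m]$, and we allow the word ``generic'' to exclude
further proper analytic subsets.

\subsection{The resonance relations}
A vector function $\psi=(\psi_{\vec m})_{\vec m\in\ZZ^n[\m]}$ satisfies the
\textbf{\emph{resonance relations}} if, for all $\vec m$, all $j$ and all
$\delta=1,\dots,m_j$,
\begin{align}
  \psi_{\vec m}(\lambda)&=\psi_{\tau\vec m}(\lambda)
  \quad\text{at }\lambda=-\delta+h_{j+1}+\dots+h_n,
  &&j<n,\label{eq:res j}\\
  \psi_{\vec m}(-\delta)&=\psi_{\tau\vec m}(\delta),&&j=n.\label{eq:res n}
\end{align}
Here $\tau\vec m$ is obtained by subtracting $\delta$ from $m_j$ and adding it to
$m_{j+1}$, with indices read modulo $n$.

\begin{prop}\label{prop:resonance}
The columns of $\F$ and of $\dH$ satisfy the resonance relations.
\end{prop}

\begin{proof}
By Theorem \ref{thm:main} it is enough to consider $\F$. Let
$\iota:M_{-\delta-1}\to M_{\delta-1}$ be the inclusion $v\mapsto\bF^\delta v$. We
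claim that
\begin{equation}\label{eq:inclusions}
\begin{split}
  (\iota\o1)\,\Phi^\Lambda_m(\lambda)&=\Phi^\Lambda_{m+\delta}(\lambda)
  \qquad\text{if }\lambda-\Lambda+2m=-\delta,\\
  \Phi^\Lambda_m(\delta)\,\iota&=\Phi^\Lambda_{m+\delta}(-\delta).
\end{split}
\end{equation}
These are Lemmas 3.2 and 3.3 of \cite{SV}, but they need no summation formula.
Since $\bE u_k\ne0$ for $k>0$, a singular vector
$\sum_{i\le s}c_i\,\bF^iv\o u_{s-i}$ is determined by $c_s$. Apply both sides of
each identity to $v$. In the first one, both last coefficients are
$q^{-m(m+\delta)}$. In the second they are $q^{m(\mu-m)-\delta\Lambda}$ and
$q^{(m+\delta)(\mu-m-\delta)}$, where $\mu=\delta-\Lambda+2m$. These are equal,
which proves the claim.

We conclude as in \cite{ES,SV}. If $j<n$ and $\lambda_j=-\delta$, then
\eqref{eq:inclusions} moves $\iota$ from the $j$-th operator to the $(j+1)$-st.
This gives $\Phi_{\vec m}(\lambda)=\Phi_{\tau\vec m}(\lambda)$, and hence
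\eqref{eq:res j}. For $j=n$, let $Y:M_{\delta-1}\to M_{-\delta-1}\o V$ be the
composition with the indices $(m_1,\dots,m_{n-1},m_n-\delta)$. Then
$\Phi_{\vec m}(-\delta)=Y\iota$ and $\Phi_{\tau\vec m}(\delta)=(\iota\o1)Y$. These
operators have equal traces in each weight, which gives \eqref{eq:res n}.
\end{proof}

\subsection{The harmonic space}
A \emph{trigonometric quasi-polynomial} is a vector function of the form
$\psi(\lambda)=q^{\lambda(x-\m)}P(q^{2\lambda})$, where $P$ is a polynomial of
degree at most $\m$. Let $\Xi$ be the diagonal matrix with the entries
$q^{\sum_{l<j}m_j(\Lambda_l-m_l)}$.

\begin{thm}\label{thm:harmonic}
Let $x$ and $\vL$ be generic.
\begin{enumerate}
\item For every vector $\psi^{(0)}$, exactly one trigonometric quasi-polynomial
with $P(0)=\psi^{(0)}$ satisfies the resonance relations. It equals
$\F\,\Xi\,\psi^{(0)}$.
\item The matrix $\qqH(x;\vL)$ is invertible.
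\end{enumerate}
Hence the columns of $\F$ and the columns of $\dH$ are two bases of the space of
trigonometric quasi-polynomials satisfying the resonance relations.
\end{thm}

\begin{proof}
The uniqueness argument and the triangularity argument below are adapted from
\cite[Theorem 2.1 and Proposition 4.2]{SV}.

(1) Each coefficient in \eqref{eq:Phi} is $q^{-m\mu}$ times a polynomial in
$q^{2\mu}$ of degree at most $m$. Only the term $i=0$ has a constant term, which
is $q^{m(m+1)/2}(q-q^{-1})^{-m}$. In our bases, $\Delta(\bF)$ and $T$ do not depend
on $\lambda$. So by \eqref{eq:trace} the columns of $\F$ are trigonometric
quasi-polynomials. Since
\[
  \sum_j\Bigl(\frac{m_j(m_j+1)}2-m_j\lambda_{j-1}\Bigr)
  =\frac{\m(\m+1)}2-\m\lambda-\sum_{l<j}m_j(\Lambda_l-m_l),
\]
their constant terms form the matrix $\Xi^{-1}$. Existence now follows from
Proposition \ref{prop:resonance}.

For uniqueness let $P(0)=0$. The resonance relations are then a square linear
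system for the remaining coefficients of $P$. It depends polynomially on
$q^{2x}$, because \eqref{eq:res n} reads
$P_{\vec m}(q^{-2\delta})=q^{2\delta(x-\m)}P_{\tau\vec m}(q^{2\delta})$. So it
suffices to show that it has no nonzero solution at $q^{2x}=0$. Otherwise, take
the lexicographically least $\vec m$ with $P_{\vec m}\ne0$. The right sides of all
$\m$ relations attached to $\vec m$ vanish. Thus $P_{\vec m}$ vanishes at $0$ and
at $\m$ further points, which are distinct for generic $\vL$. This contradicts
$\deg P_{\vec m}\le\m$.

(2) The polynomial $\omega_{\vec k}$ is divisible by $t_1\cdots t_\m$, so only the
terms with $\sigma_0=0$ contribute to $\qqH$ in \eqref{eq:pairing}. Hence
$\qqH=ARB$, where $A=(\omega_{\vec k}(\vec t_{\vec\sigma}))$ and
$B=(\W^{\vec m}(\vec t_{\vec\sigma}))$ are square matrices, and $R$ is the
invertible diagonal matrix of residues.

By \eqref{eq:sym}, $\omega_{\vec k}(\vec t_{\vec\sigma})$ is a sum over the ways to
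assign $k_j$ coordinates of $\vec t_{\vec\sigma}$ to each $e_j$. We have
$e_j(q^{-\Lambda_l})=0$ for $j>l$, and $\zeta(t,q^2t)=0$. So in a nonzero term the
whole $l$-th string is assigned to indices $j\le l$. This forces
$\sigma_1+\dots+\sigma_l\le k_1+\dots+k_l$ for all $l$. When these are all
equalities, the only surviving term assigns the $l$-th string to $e_l$, and it is
nonzero for generic $\vL$. Thus $A$ is triangular and invertible. The same
argument, with the order of the indices reversed, applies to $B$ for generic $x$.

The last assertion follows from (1), (2) and Theorem \ref{thm:main}.
\end{proof}

\end{document}
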